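\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dF}{\dot{\mathcal{F}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bemp}{\boldsymbol{\emptyset}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Divided bosons, canonical bases and the Heisenberg crystal}
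\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Heisenberg algebra acts on the crystal basis of the space of $q$-deformed wedges, for every multicharge. Once rescaled, the Schur functions in the bosons preserve the crystal lattice, and at $q=0$ they act on the Heisenberg crystal by the Littlewood--Richardson rule. We then lift this to generic $q$. If the bosons are divided by quantum integers, the same rule holds for Uglov's canonical basis, modulo terms lying deeper in the $\widehat{\mathfrak{sl}}_e$-crystal. We also prove that these terms cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Through their crystals and canonical bases, the level $\ell$ Fock spaces control much of the representation theory of cyclotomic Hecke algebras and rational Cherednik algebras. Uglov \cite{Ug} assembled them into a single space $\cF$ of $q$-deformed wedges. It carries commuting actions of $U=U'_q(\widehat{\mathfrak{sl}}_e)$, of its level-rank dual $\dot U$, and of a Heisenberg algebra $\cH$ generated by bosons $B_m$. Each of the three actions is accompanied by a crystal on charged $\ell$-partitions. For the quantum groups, it is obtained by letting $q$ tend to $0$. The Heisenberg crystal, whose operators $\tb_\sigma$ are indexed by partitions, was found by other means:
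\begin{itemize}
\item from functors on the Cherednik category $\mathcal O$, by Shan and Vasserot \cite{SV} and Losev \cite{Lo};
\item from abaci and level-rank duality, by Gerber \cite{Ge1}, with explicit rules in \cite{Ge2} and in the work of Gerber and Norton \cite{GN}.
\end{itemize}

One would like to read this crystal off the bosons themselves. Let $\sch_\sigma$ be the Schur function whose power sums are $B_{-1},B_{-2},\dots$. Earlier results in this direction restrict either the level or the multicharge:
\begin{itemize}
\item In level one, Leclerc and Thibon \cite{LT} obtain every vector of the canonical basis $G^-$ by applying some $\sch_\sigma$ to a vector with restricted label.
\item Iijima \cite{Ii} proves a product formula of the same kind in higher level, when the gaps of the multicharge are at least the size of the multipartition.
\item Gerber \cite[Theorem 4.4]{Ge2} relates $\sch_\sigma$ at $q=0$ to $\tb_\sigma$, for asymptotic multicharges.
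\end{itemize}

This paper treats all multicharges and all vertices. Let $x$ be a source of the Heisenberg crystal, and let $c^\tau_{\sigma\kappa}$ be the Littlewood--Richardson coefficients. Our first result, Theorem \ref{thm:crystal}, says that $(-q)^{(e-1)|\sigma|}\sch_\sigma$ preserves the crystal lattice $\cL$, and that
\begin{equation}\label{eq:intro1}
(-q)^{(e-1)|\sigma|}\,\sch_\sigma\,(\tb_\kappa x)\equiv\sum_\tau c^\tau_{\sigma\kappa}\,\tb_\tau x \pmod{q\cL}.
\end{equation}
For $\kappa=\emptyset$ the right-hand side is $\tb_\sigma x$.

Our second result, Theorem \ref{thm:main}, holds for generic $q$ and concerns Uglov's canonical basis $G=G^+$. Divide $B_{-m}$ by the quantum integer $[e]_{(-q)^m}$, and let $S_\sigma^+$ be the Schur function in these divided bosons. Then
\begin{equation}\label{eq:intro2}
S_\sigma^+\,G(\tb_\kappa x)=\sum_\tau c^\tau_{\sigma\kappa}\,G(\tb_\tau x)+\sum_{d(y)>d(x)}r_y\,G(y),\qquad r_y\in\Q(q),
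\end{equation}
where $d$ is the depth in the $U$-crystal. There is a companion formula for the annihilation operators. It follows that, up to a triangular correction, Uglov's basis is the tensor product of a global basis for $U$, the Schur functions, and a dual global basis for $\dot U$ (Theorem \ref{thm:triple}).

It is natural to ask whether the last sum in \eqref{eq:intro2} can be avoided. Indeed, the proof of \cite[Theorem 4.4]{Ge2} goes through the identity $\sch_\sigma G(x)=G(\tb_\sigma x)$, attributed to \cite{Ii}. However, Iijima's operator treats the components of a multipartition separately, and it is not $\sch_\sigma$. We prove in Proposition \ref{prop:sharp} that the identity fails for every source $x$ and every $\sigma\neq\emptyset$, and that no other polynomial in the creation operators can replace $\sch_\sigma$. Thus \eqref{eq:intro1} and \eqref{eq:intro2} correct that statement as well as extend it.

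The proofs use no categorification. The reduction to dominant multicharges comes from \cite[Section 5]{Ug}, see also \cite{Yv}, and the passage from $q=0$ to generic $q$ by bar invariance is the method of \cite{LT}. The main new ingredient is Proposition \ref{prop:div}: on the graded pieces of the depth filtration, the bosons are divisible by quantum integers.

\medskip

Section 2 fixes the notation for wedges and Fock spaces. Section 3 collects the known results on the Heisenberg action and introduces the divided bosons. We prove \eqref{eq:intro1} in Section 4. Section 5 contains the proof of \eqref{eq:intro2}, its consequences, its optimality and an example. Two elementary lemmas on level-rank duality are placed in the appendix.

\section{Higher level Fock spaces}

\subsection{Wedges and their two labellings}

Fix integers $e,\ell\geq2$ and $s\in\Z$. Put $p=-q^{-1}$ and $[n]_t=t^{n-1}+t^{n-3}+\dots+t^{1-n}$. Let $\A=\Q[q,q^{-1}]$, and let $\A_0\subset\Q(q)$ be the ring of functions regular at $0$. Write $\Pi$ for the set of partitions.

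Let $\cF$ be the $\Q(q)$-space of semi-infinite $q$-wedges of charge $s$ \cite[Section 4.1]{Ug}. It has a basis $\cB$ consisting of the ordered wedges $u_{k_1}\wedge u_{k_2}\wedge\cdots$, where $k_1>k_2>\cdots$ and $k_r=s-r+1$ for large $r$. Let $\cF_\A$ and $\cL$ be the spans of $\cB$ over $\A$ and $\A_0$. Let $(\,,)$ be the bilinear form for which $\cB$ is orthonormal, and let $X^\tr$ denote the transpose of an operator $X$.

Write $k=i+e(j-1)+e\ell z$ with $1\leq i\leq e$ and $1\leq j\leq\ell$. A factor $u_k$ gives a bead in row $j$ and position $i+ez$ of an $\ell$-abacus. It also gives a bead in row $i$ and position $j+\ell z$ of an $e$-abacus. A row with beads in positions $\lambda_r+t-r+1$, $r\geq1$, encodes the partition $\lambda$ with charge $t$. So each element of $\cB$ is labelled both by a charged $\ell$-partition $|\bla,\bs\rangle$ and by a charged $e$-partition $(\dot\bla,\dot\bs)$, and both multicharges have sum $s$. We number the components as in \cite{Ug}, which is opposite to \cite{Ge1,Ge2}.

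The Fock space $\cF_\bs$ is spanned by the $|\bla,\bs\rangle$, and $\cF_\bs[n]$ by those of size $|\bla|=n$. The second labelling defines $\dF_{\dot\bs}$ and $\dF_{\dot\bs}[n]$ in the same way. We call $\bs$ \emph{sufficiently dominant} for a given purpose if all the gaps $s_j-s_{j+1}$ are large enough.

\subsection{The quantum group actions}

The content of the box in row $a$ and column $b$ of $\lambda^j$ is $b-a+s_j$, and an $i$-box is a box of content $i$ modulo $e$. Order the boxes by content, and then by the index of their component. Suppose that $\bmu$ is obtained from $\bla$ by adding an $i$-box $\gamma$. Let $N^>$ (resp.\ $N^<$) be the number of addable minus the number of removable $i$-boxes of $\bla$ that are greater (resp.\ smaller) than $\gamma$. Put
\begin{equation}\label{eq:jmmo}
f_i|\bla,\bs\rangle=\sum_{\bmu}q^{N^>}|\bmu,\bs\rangle,\qquad
e_i|\bmu,\bs\rangle=\sum_{\bla}q^{-N^<}|\bla,\bs\rangle .
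\end{equation}
Let $t_i$ multiply $|\bla,\bs\rangle$ by $q$ to the number of its addable minus removable $i$-boxes.

\begin{thm}[\cite{JMMO}, {\cite[Section 2]{Ug}}]\label{thm:jmmo}
These formulas make each $\cF_\bs$ an integrable module over $U=U'_q(\widehat{\mathfrak{sl}}_e)$. The divided powers of $e_i$ and $f_i$ preserve $\cF_\A$, and $(\cL,\cB)$ is a lower crystal basis at $q=0$.
\end{thm}

The same formulas, applied to $\dot\bla$ with $(\ell,p)$ in place of $(e,q)$, define an action of $\dot U=U'_p(\widehat{\mathfrak{sl}}_\ell)$ with generators $\dot e_j,\dot f_j,\dot t_j$. Since $q=0$ corresponds to $p=\infty$, we use the generators
\[
\dot E_j=\dot f_j^{\,\tr},\qquad \dot F_j=\dot e_j^{\,\tr}
\]
when dealing with crystals and global bases. By Lemma \ref{lem:transpose}, $(\cL,\cB)$ is a lower crystal basis for them too. We call this the $\dot U$-crystal. It is the one used in \cite{Ge1,Ge2}.

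For $x\in\cB$, let $d(x)$ and $\dot d(x)$ be the distances from $x$ to the source of its component in the $U$-crystal and in the $\dot U$-crystal.

\section{The Heisenberg action}

\subsection{Bosons and divided bosons}

For $m\neq0$, the boson $B_m$ is defined by
\[
B_m(u_{k_1}\wedge u_{k_2}\wedge\cdots)=\sum_{r\geq1}u_{k_1}\wedge\cdots\wedge u_{k_r-e\ell m}\wedge\cdots .
\]
It preserves $\cF_\A$ and both multicharges, and it lowers $|\bla|$ by $em$ and $|\dot\bla|$ by $\ell m$. The bosons generate the algebra $\cH$.

Let $\mathcal R$ be the set of $\ell$-charges $\br$ of sum $s$ with $r_1\geq\dots\geq r_\ell\geq r_1-e$. For $\br\in\mathcal R$ put $v_\br=|\bemp,\br\rangle$. The $e$-partition of $v_\br$ is also empty, and we write $\dot\br$ for its charge. Put $V(\br)=Uv_\br$ and $\dot V(\br)=\dot Uv_\br$.

\begin{thm}[{\cite[Propositions 4.4--4.6, Theorem 4.8, Proposition 5.8]{Ug}}]\label{thm:uglov}\
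\begin{enumerate}
\item The actions of $U$, $\cH$ and $\dot U$ commute.
\item For $m>0$ we have $B_m^\tr=B_{-m}$ and
$[B_m,B_{m'}]=\delta_{m,-m'}\,m\,q^{(\ell-e)m}[e]_{q^m}[\ell]_{q^m}$.
\item Each $v_\br$ is killed by the $e_i$, the $\dot e_j$ and the $B_m$ with $m>0$. Moreover $\cF=\bigoplus_{\br\in\mathcal R}U\cH\dot U\,v_\br$.
\end{enumerate}
\end{thm}

Let $\Lambda$ be the algebra of symmetric functions over $\Q(q)$, with power sums $P_m$, complete functions $H_m$, Schur functions $S_\sigma$ and Hall pairing $\langle\,,\rangle$. Let $\sch_\sigma$ be the image of $S_\sigma$ under $P_m\mapsto B_{-m}$.

\begin{defi}
For $m>0$, the \emph{divided bosons} are
\[
D_m^+=\frac{B_{-m}}{[e]_{p^m}},\qquad D_m^-=(-1)^{(e-1)m}q^{(e-\ell)m}\frac{B_m}{[\ell]_{q^m}} .
\]
For $F\in\Lambda$, we write $F^\pm$ for the image of $F$ under $P_m\mapsto D_m^\pm$.
\end{defi}

We also put $\beta_m=(-q)^{(e-1)m}B_{-m}$. Then
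\begin{equation}\label{eq:units}
D_m^+=\frac{\beta_m}{1+q^{2m}+\dots+q^{2(e-1)m}},\qquad
(D_m^-)^\tr=\frac{\beta_m}{1+q^{2m}+\dots+q^{2(\ell-1)m}} .
\end{equation}
Theorem \ref{thm:uglov} gives $[D_m^-,D_{m'}^+]=m\,\delta_{m,m'}$, and it gives an isomorphism
\begin{equation}\label{eq:decomp}
\bigoplus_{\br\in\mathcal R}V(\br)\otimes\Lambda\otimes\dot V(\br)\ \simeq\ \cF,\qquad
uv_\br\otimes F\otimes\dot uv_\br\longmapsto u\,F^+\dot u\,v_\br .
\end{equation}
On the left, $D_m^+$ acts as $P_m$ and $D_m^-$ acts as $m\,\partial/\partial P_m$.

\subsection{The depth gradings}

Let $\cF^a$ be the span of the vectors $f_{i_1}\cdots f_{i_a}v$, where $v$ is killed by all the $e_i$. Put $\cF^a=0$ for $a<0$, and define $\dF^a$ similarly from $\dot U$. By \eqref{eq:decomp}, these are two gradings of $\cF$. They are compatible with each other, and with the gradings by multicharges and sizes. The algebras $\cH$ and $\dot U$ preserve $\cF^a$, while $\cH$ and $U$ preserve $\dF^a$. We write $\pi_a$ and $\dot\pi_a$ for the projections, and use the obvious notation $\cF^{\geq a}$, $\dF^{<a}$, and so on.

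Both gradings are orthogonal. Indeed, on each weight space $f_i^\tr$ is a multiple of $e_i$ (Lemma \ref{lem:transpose}), and a product of $a$ operators $e_i$ kills $\cF^{<a}$. The same applies to $\dot U$.

\subsection{Level one and dominant multicharges}

The level one Fock space has a basis $|\lambda\rangle$, $\lambda\in\Pi$, and its own bosons. They commute with the level one action \eqref{eq:jmmo}. For $m>0$ they satisfy $B_m^\tr=B_{-m}$ and $[B_m,B_{m'}]=\delta_{m,-m'}\gamma_m$, for a scalar $\gamma_m$ \cite{KMS,LT}. Moreover, by \cite{LLT} and \cite[Theorem 6.7]{LT},
\begin{equation}\label{eq:ribbon}
\sch_{(k)}|\lambda\rangle=\sum_\mu(-q^{-1})^{\mathrm{spin}(\mu/\lambda)}|\mu\rangle .
\end{equation}
The sum is over the $\mu$ such that $\mu/\lambda$ can be tiled by $k$ ribbons of length $e$, with no box of $\mu/\lambda$ directly above the top right box of a ribbon. This tiling is unique, and a ribbon with $h$ rows contributes $h-1$ to the spin.

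Let $B_m^{(j)}$ be the level one boson acting on the $j$-th component of $\bla$. Let $\dot B_m^{(i)}$ be the level one boson for the parameters $(\ell,p)$, acting on the $i$-th component of $\dot\bla$.

\begin{prop}[{\cite[Section 5.1]{Ug}}]\label{prop:dominant}
Fix $N$. If $\bs$ is sufficiently dominant, then for all $m>0$
\[
B_{\pm m}=\sum_{j=1}^\ell q^{(j-1)m}B_{\pm m}^{(j)}
\]
as maps between the spaces $\cF_\bs[n]$ with $n\leq N$. If $\dot\bs$ is sufficiently dominant, then $B_{\pm m}=\sum_{i=1}^e p^{(i-1)m}\dot B^{(i)}_{\pm m}$ as maps between the spaces $\dF_{\dot\bs}[n]$ with $n\leq N$.
\end{prop}

The formulas for the two signs are transposes of each other. The second statement is the first with the two labellings exchanged, since the straightening relations are invariant under this exchange together with $q\leftrightarrow p$.

\subsection{The Heisenberg crystal}

Let $\cB^\circ$ be the set of vertices obtained from the $v_\br$ by the Kashiwara operators of the $U$-crystal and of the $\dot U$-crystal. For $\sigma\in\Pi$, let $\sigma^{[e]}$ be obtained by repeating each part of $\sigma$ exactly $e$ times. We need the following properties of the operators $\tb_\sigma$; see \cite[Section 6]{Ge1} and \cite[Section 3.3, Theorem 5.11]{Ge2}.
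\begin{enumerate}
\item[(H1)] The $\tb_\sigma$ commute with the Kashiwara operators of both crystals, and $(\kappa,x)\mapsto\tb_\kappa x$ is a bijection $\Pi\times\cB^\circ\to\cB$.
\item[(H2)] If $\bs$ is sufficiently dominant with respect to $|\sigma|$, then $\tb_\sigma|\bemp,\bs\rangle=|(\sigma^{[e]},\emptyset,\dots,\emptyset),\bs\rangle$.
\end{enumerate}
The Heisenberg crystal has an arrow $\tb_\kappa x\to\tb_\tau x$ whenever $x\in\cB^\circ$ and $\tau/\kappa$ is a single box. Its set of sources is $\cB^\circ$. By (H1), the depths $d$ and $\dot d$ are constant on its components.

\section{Schur functions at $q=0$}

Put $\tilde\sch_\sigma=(-q)^{(e-1)|\sigma|}\sch_\sigma$. This is the image of $S_\sigma$ under $P_m\mapsto\beta_m$.

\begin{thm}\label{thm:crystal}
The operators $\tilde\sch_\sigma$ and $\tilde\sch_\sigma^\tr$ preserve $\cL$. For all $x\in\cB^\circ$ we have, modulo $q\cL$,
\[
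\tilde\sch_\sigma(\tb_\kappa x)\equiv\sum_\tau c^\tau_{\sigma\kappa}\,\tb_\tau x,\qquad
\tilde\sch_\sigma^\tr(\tb_\tau x)\equiv\sum_\kappa c^\tau_{\sigma\kappa}\,\tb_\kappa x .
\]
\end{thm}

\begin{proof}
\emph{Step 1: level one.} The spin in \eqref{eq:ribbon} is at most $(e-1)k$, so $\tilde\sch_{(k)}$ preserves the lattice. The $H_k$ generate the symmetric functions over $\Q$, so all the $\beta_m$ preserve it.

The terms of $\tilde\sch_{(k)}|\lambda\rangle$ that survive at $q=0$ are those in which every ribbon is vertical, and they have coefficient $1$. They are obtained by adding $e$ boxes to each of $k$ distinct columns of $\lambda$. For $\lambda=\kappa^{[e]}$, they are the $|\tau^{[e]}\rangle$ such that $\tau/\kappa$ is a horizontal strip of size $k$. This is Pieri's rule. Hence $\tilde\sch_\sigma|\emptyset\rangle\equiv|\sigma^{[e]}\rangle$.

\emph{Step 2: dominant multicharges.} In the range of Proposition \ref{prop:dominant} we have $\beta_m=\sum_jq^{(j-1)m}\beta_m^{(j)}$. By Step 1, $\beta_m$ preserves $\cL$ in this range, and it acts modulo $q\cL$ as $\beta_m^{(1)}$. With (H2), we obtain
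\begin{equation}\label{eq:vacuum}
\tilde\sch_\sigma|\bemp,\bs\rangle\equiv\tb_\sigma|\bemp,\bs\rangle\qquad\text{for sufficiently dominant }\bs .
\end{equation}

\emph{Step 3: arbitrary multicharges.} Define a linear involution $\rho_j$ of $\cF$ by
\[
\rho_j(\dot F_j^{(k)}v)=\dot F_j^{(n-k)}v\qquad(0\leq k\leq n),
\]
for every $v$ of $j$-weight $n$ with $\dot E_jv=0$. On each weight space, $\rho_j$ is a power of a Kashiwara operator. It therefore preserves $\cL$, permutes $\cB$ modulo $q\cL$, and commutes there with the $\tb_\sigma$. It also commutes with $\cH$. By Lemma \ref{lem:reflect}, for any $\bs$ there is a product $\rho$ of the $\rho_j$ which maps every $\cF_\bs[n]$ onto $\cF_{\bs'}[n]$, with $\bs'$ as dominant as we wish.

Given $y\in\cB$ and $m>0$, choose $\rho$ so that Step 2 applies to $\rho y$. Then $\beta_my=\rho^{-1}\beta_m\rho y\in\cL$. Thus the $\tilde\sch_\sigma$, and hence their transposes, preserve $\cL$. Next, choose $\rho$ for the multicharge $\br\in\mathcal R$. Then $\rho v_\br\equiv|\bemp,\bs'\rangle$, and \eqref{eq:vacuum} gives $\rho\,\tilde\sch_\sigma v_\br\equiv\rho\,\tb_\sigma v_\br$. So $\tilde\sch_\sigma v_\br\equiv\tb_\sigma v_\br$.

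\emph{Step 4: arbitrary vertices.} Both $\tilde\sch_\sigma$ and $\tb_\sigma$ commute with the Kashiwara operators of the two crystals. Hence $\tilde\sch_\sigma x\equiv\tb_\sigma x$ for all $x\in\cB^\circ$. It follows that
\[
\tilde\sch_\sigma(\tb_\kappa x)\equiv\tilde\sch_\sigma\tilde\sch_\kappa x=\sum_\tau c^\tau_{\sigma\kappa}\,\tilde\sch_\tau x\equiv\sum_\tau c^\tau_{\sigma\kappa}\,\tb_\tau x .
\]
By (H1), this determines the whole matrix of $\tilde\sch_\sigma$ at $q=0$. The second formula is its transpose.
\end{proof}

In particular, the first boson alone determines the graph.

\begin{cor}
For $y,z\in\cB$, the coefficient of $z$ in $B_{-1}y$ has a pole of order at most $e-1$ at $q=0$. The order is $e-1$ if and only if $y\to z$ is an arrow of the Heisenberg crystal.
\end{cor}

\section{Canonical bases and Schur functions}

\subsection{The canonical basis and its dual}

By \cite[Section 4.4]{Ug}, the space $\cF$ has a bar involution. It is semilinear for $q\mapsto q^{-1}$, fixes the $v_\br$, and commutes with the $f_i$, the $\dot f_j$ and the $B_{-m}$ for $m>0$. There is a unique basis $G(x)=G^+(x)$, $x\in\cB$, such that
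\[
\overline{G(x)}=G(x),\qquad G(x)\in x+\sum_{y\in\cB}q\Z[q]\,y .
\]
It is unitriangular with respect to $\cB$, and $G(x)$ has the same multicharges and sizes as $x$. In particular, it is a basis of $\cF_\A$ over $\A$ and of $\cL$ over $\A_0$.

Under \eqref{eq:decomp}, the bar involution is the tensor product of the usual involutions of $V(\br)$ and $\dot V(\br)$ with the involution of $\Lambda$ fixing the $P_m$. So it also commutes with $e_i$, $\dot e_j$ and $D_m^\pm$. In other words, all these operators have bar-invariant matrices in the basis $G$.

Let $G^*$ be the dual basis, so that $(G^*(x),G(y))=\delta_{x,y}$. It is again a homogeneous basis of $\cF_\A$ and of $\cL$, and $G^*(x)\equiv x$ modulo $q\cL$. The operators $\dot E_j$, $\dot F_j$ and $(D_m^-)^\tr$ have bar-invariant matrices in the basis $G^*$.

We will use twice the following fact:
\begin{equation}\label{eq:constant}
\text{a bar-invariant element of }\A\cap\A_0\text{ is a constant.}
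\end{equation}

\subsection{Action of the divided bosons}

Proposition \ref{prop:filtration} below shows that $\cF^{>a}$ is spanned by the $G(y)$ with $d(y)>a$, and $\dF^{<a}$ by the $G(y)$ with $\dot d(y)<a$. Our main result is the following.

\begin{thm}\label{thm:main}
For all $x\in\cB^\circ$ and all partitions $\sigma,\kappa,\tau$, we have
\begin{align}
S_\sigma^+\,G(\tb_\kappa x)&\equiv\sum_{\nu} c^\nu_{\sigma\kappa}\,G(\tb_\nu x)\pmod{\cF^{>d(x)}},\label{eq:create}\\
S_\sigma^-\,G(\tb_\tau x)&\equiv\sum_{\nu} c^\tau_{\sigma\nu}\,G(\tb_\nu x)\pmod{\dF^{<\dot d(x)}}.\label{eq:annihilate}
\end{align}
In particular, $G(\tb_\sigma x)\equiv S^+_\sigma G(x)$ modulo $\cF^{>d(x)}$, and \eqref{eq:annihilate} is an equality when $\dot d(x)=0$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

We first show that the canonical basis is adapted to the depth filtrations. This is a standard argument for based modules, compare \cite[Section 27.1]{Lu}.

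Let $x\in\cB$, and let $x_0$ be the source of its component in the $U$-crystal. This component is the crystal of an irreducible highest weight module. By \cite{Ka}, the global basis vector of that module labelled by $x$ is obtained by applying an element $u_x$ to the highest weight vector, where $u_x$ is a bar-invariant $\A$-linear combination of products of divided powers of the $f_i$.

\begin{prop}\label{prop:filtration}\
\begin{enumerate}
\item The space $\cF^{\geq a}$ is spanned by the $G(x)$ with $d(x)\geq a$. Moreover $\pi_{d(x)}G(x)=u_x\,\pi_0G(x_0)$.
\item The same holds for $\dF^{\geq a}$, $G^*$ and $\dot d$, with respect to the generators $\dot E_j,\dot F_j$.
\item The space $\dF^{\leq a}$ is spanned by the $G(x)$ with $\dot d(x)\leq a$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $\bs$. Let $M_n=\bigoplus_a\cF^a\cap\cF_\bs[n+a]$ be the submodule generated by the highest weight vectors of size $n$. Let $\cB_n$ be the set of vertices of $\cF_\bs$ whose source has size $n$. By the uniqueness of crystal bases \cite[Theorem 3]{Ka}, the crystal basis of $\cF_\bs$ is the direct sum of crystal bases of the $M_n$, with vertex sets $\cB_n$. We prove by induction on $n$ that
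\begin{equation}\label{eq:induction}
G(x)\in u_x\,\pi_0G(x_0)+M_{<n}\qquad\text{for all }x\in\cB_n .
\end{equation}
By induction and a dimension count in each size, $M_{<n}$ is spanned by the $G(y)$ with $y\in\cB_{<n}$.

Put $v=\pi_0G(x_0)$. Then $G(x_0)-v\in M_{<n}$, and $v$ is a highest weight vector in $x_0+q\cL$. Hence $u_xv\in x+q\cL$. Write $u_xG(x_0)=\sum_yc_yG(y)$. The $c_y$ are bar-invariant elements of $\A$. For $y\notin\cB_{<n}$, the scalar $c_y$ is also the coefficient of $G(y)$ in $u_xv$, so it lies in $\delta_{x,y}+q\A_0$. By \eqref{eq:constant}, it equals $\delta_{x,y}$. This proves \eqref{eq:induction}, and (1) follows by looking at one size at a time.

(2) The same proof applies to $\dF_{\dot\bs}$, with the semilinear involution that fixes the basis $G^*$.

(3) Take orthogonal complements in (2).
\end{proof}

The next result explains the denominators in the divided bosons.

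\begin{prop}\label{prop:div}
For all $m>0$ and $a\in\Z$, we have
\begin{align*}
B_{-m}\big(\cF_\A\cap\cF^{\geq a}\big)&\subseteq[e]_{p^m}\big(\cF_\A\cap\cF^{\geq a}\big)+\cF^{>a},\\
B_{-m}\big(\cF_\A\cap\dF^{\geq a}\big)&\subseteq[\ell]_{q^m}\big(\cF_\A\cap\dF^{\geq a}\big)+\dF^{>a}.
\end{align*}
\end{prop}

\begin{proof}
We prove the second inclusion. The first follows from the same argument with the two labellings exchanged. It suffices to treat the vectors in a fixed $\cF_\bs[n]$, for all $a$ at once.

\emph{Step 1: reduction to a dominant multicharge.} Let $\dot T_j$ be Lusztig's symmetry of the integrable $\dot U$-module $\cF$ \cite[Section 5.2]{Lu}. We use the notation $\dot N_j(\bs)$ and $w_j$ of the appendix. On $\cF_\bs$, the map $\dot T_j$ is an $\A$-linear combination of products of divided powers of $\dot e_j$ and $\dot f_j$, in each of which the degree in $\dot f_j$ exceeds the degree in $\dot e_j$ by $\dot N_j(\bs)$. Its inverse has the same form.

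Thus $\dot T_j$ is an automorphism of $\cF_\A$ which commutes with $\cH$. By Lemma \ref{lem:reflect}, it maps $\cF_\bs[n']\cap\dF^a$ onto $\cF_{w_j\bs}[n']\cap\dF^{a+\dot N_j(\bs)}$ for all $n'$ and $a$. So the statement for $(\bs,n)$ is equivalent to the statement for $(w_j\bs,n)$. We may therefore assume that Proposition \ref{prop:dominant} holds with $N=n+em$, and that all the gaps of $\bs$ exceed $2N$. Below, only vectors of $\cF_\bs$ of size at most $N$ occur.

\emph{Step 2: an operator commuting with $U$ and $\cH$.} In this range, every addable or removable box of $\lambda^j$ is greater than those of $\lambda^{j+1}$. So \eqref{eq:jmmo} reads
\[
f_i=\sum_jt_i^{(1)}\cdots t_i^{(j-1)}f_i^{(j)},\qquad
e_i=\sum_je_i^{(j)}\big(t_i^{(j+1)}\cdots t_i^{(\ell)}\big)^{-1},
\]
where the superscripts indicate level one operators acting on one component. Hence $B^{(\ell)}_{-m}$ commutes with the $e_i$ and the $f_i$, and so does
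\[
X=B_{-m}-[\ell]_{q^m}B_{-m}^{(\ell)} .
\]
By Proposition \ref{prop:dominant}, $X$ commutes with $B_k$ for $k\neq m$, and
\[
[B_m,X]=\gamma_m\Big(\sum_{j=1}^\ell q^{2(j-1)m}-q^{(\ell-1)m}[\ell]_{q^m}\Big)=0 .
\]

\emph{Step 3: $X$ raises the depth.} Let $K$ be the common kernel of the $e_i$ and of the $B_k$ with $k>0$. By \eqref{eq:decomp}, $K=\bigoplus_\br\dot V(\br)$. The $e$-partition of $v_\br$ is empty, so on $K$ the grading by the $\dF^a$ coincides with the grading by $|\dot\bla|$.

Adding a ribbon of length $e$ to $\lambda^\ell$ moves a bead $e$ steps along a row of the $\ell$-abacus, and therefore $\ell$ steps along a row of the $e$-abacus. By \eqref{eq:ribbon}, $B_{-m}^{(\ell)}$ thus raises $|\dot\bla|$ by $\ell m$, and so does $X$. Let $v\in K\cap\dF^a$ lie in $\cF_\bs[n']$ with $n'\leq n$. Then $Xv\in K$ by Step 2, and hence $Xv\in\dF^{a+\ell m}$.

By \eqref{eq:decomp}, the space $\cF_\bs[n]\cap\dF^a$ is spanned by vectors $Yv$, where $v$ is as above and $Y$ is a product of operators $f_i$ and $B_{-k}$ with $k>0$. Since $XYv=YXv$, we conclude that
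\[
X\big(\cF_\bs[n]\cap\dF^a\big)\subseteq\dF^{a+\ell m}.
\]

\emph{Step 4: conclusion.} Let $v\in\cF_\A\cap\dF^{\geq a}\cap\cF_\bs[n]$. Then
\[
B_{-m}v=[\ell]_{q^m}B^{(\ell)}_{-m}v+Xv,
\]
and $Xv\in\dF^{>a}$. The vector $B^{(\ell)}_{-m}v$ lies in $\cF_\A$. It also lies in $\dF^{\geq a}$, because $B_{-m}v$ and $Xv$ do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a=d(x)$. By Proposition \ref{prop:filtration}, the $\cH$-module $\cF^{\geq a}/\cF^{>a}$ has as a basis the images of the $G(y)$ with $d(y)=a$. Consider the matrix of $D_m^+$ in this basis. Its entries are bar-invariant. They lie in $\A$ by Proposition \ref{prop:div}, and in $\A_0$ by \eqref{eq:units} and Theorem \ref{thm:crystal}. By \eqref{eq:constant} they are constant, so they can be computed at $q=0$, where $D_m^+$ acts as $\beta_m$. Hence the matrix of $S_\sigma^+$ on this quotient is that of $\tilde\sch_\sigma$ at $q=0$, restricted to the vertices of depth $a$. Theorem \ref{thm:crystal} now gives \eqref{eq:create}.

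The same argument applies to $(D_m^-)^\tr$ acting on $\dF^{\geq a}/\dF^{>a}$, with the basis $G^*$. It shows that, for every $x'\in\cB^\circ$,
\[
(S_\sigma^-)^\tr\,G^*(\tb_\nu x')\equiv\sum_{\mu} c^\mu_{\sigma\nu}\,G^*(\tb_\mu x')\pmod{\dF^{>\dot d(x')}} .
\]
The coefficient of $G(z)$ in $S_\sigma^-G(y)$ equals the coefficient of $G^*(y)$ in $(S_\sigma^-)^\tr G^*(z)$. Take $y=\tb_\tau x$ and $z=\tb_\nu x'$ with $\dot d(x')\geq\dot d(x)$. The coefficient is then $\delta_{x,x'}c^\tau_{\sigma\nu}$, which proves \eqref{eq:annihilate}.
\end{proof}

\subsection{Consequences}

We first return to the undivided operators. Let $\theta$ be the automorphism of $\Lambda$ given by $P_m\mapsto[e]_{p^m}P_m$.

\begin{cor}\label{cor:undivided}
For $x\in\cB^\circ$ and $\sigma,\kappa\in\Pi$, we have
\[
\sch_\sigma\,G(\tb_\kappa x)=\sum_\tau\big\langle\theta(S_\sigma)S_\kappa,S_\tau\big\rangle\,G(\tb_\tau x)+\sum_yh_y\,G(y).
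\]
The last sum is over vertices with $d(y)>d(x)$ and $\dot d(y)\leq\dot d(x)$, and each $h_y$ is a bar-invariant Laurent polynomial of degree less than $(e-1)|\sigma|$.
\end{cor}

\begin{proof}
We have $\sch_\sigma=\theta(S_\sigma)^+$, so \eqref{eq:create} gives the first sum and the condition on $d(y)$. The condition on $\dot d(y)$ follows from Proposition \ref{prop:filtration}(3). The operator $\sch_\sigma$ preserves $\cF_\A$ and commutes with the bar involution. Finally, $q^{(e-1)|\sigma|}h_y$ vanishes at $q=0$ by Theorem \ref{thm:crystal}.
\end{proof}

For instance, $B_{-1}G(y)\equiv[e]_p\sum_{y\to z}G(z)$ modulo $\cF^{>d(y)}$, where the sum is over the arrows of the Heisenberg crystal. This is the Heisenberg counterpart of Kashiwara's formula for the leading term of $f_i$ on a global basis.

We can also compare the canonical basis with the decomposition \eqref{eq:decomp}. Every vertex can be written $x=\tilde f_{i_1}\cdots\tilde f_{i_a}\tb_\kappa x_2$, where $x_2$ is in the crystal of some $\dot V(\br)$. Put $x_1=\tilde f_{i_1}\cdots\tilde f_{i_a}v_\br$. Let $g$ be the global basis of $V(\br)$. Let $\dot g$ be the basis of $\dot V(\br)$ which is dual, for the form $(\,,)$, to its global basis for the generators $\dot E_j,\dot F_j$.

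\begin{thm}\label{thm:triple}
The component of $G(x)$ in $\cF^a\cap\dF^b$ is zero unless $a\geq d(x)$ and $b\leq\dot d(x)$. For $(a,b)=(d(x),\dot d(x))$, it equals
\[
g(x_1)\otimes S_\kappa\otimes\dot g(x_2).
\]
\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{prop:filtration}. Put $a=d(x)$ and $b=\dot d(x)=\dot d(x_2)$. The source of $x$ in the $U$-crystal is $\tb_\kappa x_2$. Proposition \ref{prop:filtration}(1) and \eqref{eq:create} give
\[
\dot\pi_b\pi_aG(x)=u_x\,\dot\pi_b\pi_0G(\tb_\kappa x_2)=u_x\,S_\kappa^+\,\pi_0\dot\pi_bG(x_2),
\]
and $u_xv_\br=g(x_1)$.

Since $G(x_2)\in\dF_{\dot\br}[b]$, the vector $\dot\pi_bG(x_2)$ lies in the $\dot U$-module generated by $\dF_{\dot\br}[0]$. This module is $\dot V(\br)$, and it is contained in $\cF^0$. By the case $n=0$ of \eqref{eq:induction} for $G^*$, the global basis of $\dot V(\br)$ consists of the $G^*(y)$ with $y$ in its crystal, and such a $G^*(y)$ lies in $\dF^{\dot d(y)}$. By orthogonality, $(\dot\pi_bG(x_2),G^*(y))=\delta_{x_2,y}$. Hence $\pi_0\dot\pi_bG(x_2)=\dot g(x_2)$.
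\end{proof}

\subsection{Optimality and relation with other results}

The congruence $G(\tb_\sigma x)\equiv S_\sigma^+G(x)$ cannot be turned into an equality, whichever creation operator is used.

\begin{prop}\label{prop:sharp}
Let $x\in\cB^\circ$, and let $F\in\Lambda$ be homogeneous of positive degree. Then $F^+G(x)$ is not a vector of the basis $G$. In particular, for $\sigma\neq\emptyset$, neither $\sch_\sigma G(x)$ nor $S_\sigma^+G(x)$ is proportional to such a vector.
\end{prop}

\begin{proof}
Suppose that $F^+G(x)=G(y)$. By \eqref{eq:create}, we have $\langle F,S_\tau\rangle=\delta_{y,\tb_\tau x}$ for all $\tau$. Since $F\neq0$, this forces $F=S_\tau$ for some $\tau\neq\emptyset$.

Now put $q=1$. The straightening relations \cite[Proposition 3.16]{Ug} then say that two factors of a wedge anticommute if their beads lie in the same row of the $\ell$-abacus, and commute otherwise. Identify $|\bla,\bs\rangle$ with the product of the $S_{\lambda^j}$ in $\ell$ separate alphabets. By the Murnaghan--Nakayama rule, $B_{-m}$ becomes multiplication by $\sum_jP_{em}^{(j)}$. So $S_\tau^+$ becomes multiplication by the image $\phi$ of $S_\tau$ under
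\[
P_m\longmapsto\frac{(-1)^{(e-1)m}}{e}\sum_jP_{em}^{(j)} .
\]
The integral symmetric functions in $\ell$ alphabets form a polynomial ring over $\Z$. At $q=1$, both $G(x)$ and $G(y)=\phi\,G(x)$ belong to this ring. Moreover $G(x)$ is primitive, because $x$ occurs in it with coefficient $1$. By Gauss's lemma, $\phi$ is integral.

Set one variable equal to $1$ and all the others equal to $0$. By \cite[I.3, Example 4]{Ma}, $\phi$ takes the value
\[
\pm\prod_{\gamma\in\tau}\frac{1+e\,c(\gamma)}{e\,h(\gamma)},
\]
where $c(\gamma)$ is the content of $\gamma$ and $h(\gamma)$ is its hook length. The numerator is prime to $e$, and the denominator is divisible by $e$. So this value is not an integer, a contradiction.
\end{proof}

Thus, for $\kappa=\emptyset$ and $\sigma\neq\emptyset$, the remainder in \eqref{eq:intro2} is never zero. Corollary \ref{cor:undivided} bounds the support and the degree of the remainder, but we do not give a formula for its coefficients.

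\begin{rem}
Exchanging the two labellings, and $q$ with $p$, gives the same theorems for Uglov's second canonical basis $G^-$ and the crystals at $q=\infty$. The divided creation operators are then $B_{-m}/[\ell]_{q^m}$, and the remainder in \eqref{eq:create} lies deeper in the crystal of $\dot U$. If one puts $\ell=1$ in this statement, the denominators and the remainder both disappear, and what is left is the product theorem of \cite{LT}.
\end{rem}

\subsection{An example}

Take $e=\ell=2$ and $\bs=(1,0)$, which is not asymptotic. The vector $v=|\bemp,\bs\rangle$ is $u_1\wedge u_0\wedge u_{-1}\wedge\cdots$. We drop $\bs$ from the notation. Straightening gives
\[
B_{-1}v=|(2),\emptyset\rangle+|\emptyset,(2)\rangle+(q-q^{-1})\,|(1),(1)\rangle-|(1^2),\emptyset\rangle-|\emptyset,(1^2)\rangle .
\]
Hence $-qB_{-1}v\equiv|(1),(1)\rangle=\tb_{(1)}v$ modulo $q\cL$, in agreement with Theorem \ref{thm:crystal}. Note that this term disappears at $q=1$.

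The canonical basis vectors involved are
\begin{align*}
G((2),\emptyset)&=f_0f_1v=|(2),\emptyset\rangle+q\,|(1),(1)\rangle+q^2\,|(1^2),\emptyset\rangle,\\
G(\emptyset,(2))&=f_1f_0v=|\emptyset,(2)\rangle+q\,|(1),(1)\rangle+q^2\,|\emptyset,(1^2)\rangle,\\
G((1),(1))&=|(1),(1)\rangle+q\,|(1^2),\emptyset\rangle+q\,|\emptyset,(1^2)\rangle .
\end{align*}
Here $D_1^+=-B_{-1}/[2]_q$ and $D_1^-=-B_1/[2]_q$, and we find
\[
D_1^+v=G((1),(1))-\frac{G((2),\emptyset)+G(\emptyset,(2))}{q+q^{-1}},\qquad D_1^-\,G((1),(1))=v .
\]
The remainder in the first formula has depth $2$, and the second formula has no remainder, as predicted by Theorem \ref{thm:main}.

\appendix
\section{Level-rank duality}

The first lemma is a form of \cite[Proposition 5.10]{Ug}; see also \cite[Section 4]{Ge1}.

\begin{lem}\label{lem:transpose}
On each weight space, $e_i^\tr$ and $f_i^\tr$ are nonzero multiples of $f_i$ and $e_i$, and likewise for $\dot U$. The operators $\dot E_j$ and $\dot F_j$ commute with $U$ and $\cH$. They define an action of $U'_{-q}(\widehat{\mathfrak{sl}}_\ell)$ for which Theorem \ref{thm:jmmo} holds. Its crystal is that of the conjugate $e$-partitions, with the colour $j$ renamed $-j$.
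\end{lem}

\begin{proof}
In \eqref{eq:jmmo}, the sum $N^>+N^<+1$ is the $i$-weight of $\bla$. This gives the first claim. The commutation follows, because $U$ and $\cH$ preserve the weight spaces of $\dot U$. Next, $\dot F_j$ adds a box with coefficient $p^{-N^<}=(-q)^{N^<}$, and $\dot E_j$ removes a box with coefficient $p^{N^>}=(-q)^{-N^>}$. These are the formulas \eqref{eq:jmmo} for the parameter $-q$ and the opposite order on boxes. Conjugating the components, reversing their order and negating the multicharge reverses the order on boxes and negates the contents. So Theorem \ref{thm:jmmo} applies.
\end{proof}

The generator $\dot t_j$ acts on $\cF_\bs$ by $p^{\dot N_j(\bs)}$, where $\dot N_j(\bs)=s_j-s_{j+1}$ for $j\neq0$ and $\dot N_0(\bs)=e+s_\ell-s_1$ \cite[Section 4.2]{Ug}. For $j\neq0$, let $w_j$ exchange $s_j$ and $s_{j+1}$. Let $w_0\bs=(s_\ell+e,s_2,\dots,s_{\ell-1},s_1-e)$. The second lemma is essentially contained in \cite[Section 2]{Yv}.

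\begin{lem}\label{lem:reflect}
A product of operators $\dot e_j$ and $\dot f_j$, in which the number of $\dot f_j$ minus the number of $\dot e_j$ is $\dot N_j(\bs)$, maps $\cF_\bs[n]$ into $\cF_{w_j\bs}[n]$. Every orbit of the group generated by the $w_j$ contains multicharges whose gaps are all arbitrarily large. The same holds with the two labellings exchanged.
\end{lem}

\begin{proof}
For $j\neq0$, the operator $\dot f_j$ moves a bead of the $\ell$-abacus from row $j$ to row $j+1$, and keeps its position. The operator $\dot f_0$ moves a bead from row $\ell$ to row $1$, and adds $e$ to its position. The $\dot e_j$ perform the reverse moves. So the product changes the multicharge to $w_j\bs$.

Up to a constant, the regularised sum of the positions of the beads is $|\bla|+\frac12\sum_ks_k^2$. The product leaves this sum unchanged if $j\neq0$, and raises it by $e\dot N_0(\bs)$ if $j=0$. In both cases this is exactly the change in $\frac12\sum_ks_k^2$, so $|\bla|$ is preserved.

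Finally, the group generated by the $w_j$ contains the translation by $e$ times any integer vector of sum zero. This gives the second claim. The argument is symmetric in the two abaci.
\end{proof}

\begin{thebibliography}{JMMO}

\bibitem[Ge1]{Ge1} T. Gerber, \emph{Triple crystal action in Fock spaces}, Adv. Math. 329 (2018); arXiv:1601.00581.

\bibitem[Ge2]{Ge2} T. Gerber, \emph{Heisenberg algebra, wedges and crystals}, arXiv:1612.08760. We refer to the arXiv version.

\bibitem[GN]{GN} T. Gerber and E. Norton, \emph{The $\mathfrak{sl}_\infty$-crystal combinatorics of higher level Fock spaces}, J. Comb. Algebra 2 (2018); arXiv:1704.02169.

\bibitem[Ii]{Ii} K. Iijima, \emph{On a higher level extension of Leclerc--Thibon product theorem in $q$-deformed Fock spaces}, J. Algebra 371 (2012), 105--131.

\bibitem[JMMO]{JMMO} M. Jimbo, K. C. Misra, T. Miwa and M. Okado, \emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$}, Comm. Math. Phys. 136 (1991), 543--566.

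\bibitem[Ka]{Ka} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991), 465--516.

\bibitem[KMS]{KMS} M. Kashiwara, T. Miwa and E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995), 787--805.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras and unipotent varieties}, J. Math. Phys. 38 (1997), 1041--1068.

\bibitem[LT]{LT} B. Leclerc and J.-Y. Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, in Combinatorial Methods in Representation Theory, Adv. Stud. Pure Math. 28 (2000), 155--220.

\bibitem[Lo]{Lo} I. Losev, \emph{Supports of simple modules in cyclotomic Cherednik categories $\mathcal O$}, arXiv:1509.00526.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Progr. Math. 110, Birkh\"auser, 1993.

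\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[SV]{SV} P. Shan and E. Vasserot, \emph{Heisenberg algebras and rational double affine Hecke algebras}, J. Amer. Math. Soc. 25 (2012), 959--1031.

\bibitem[Ug]{Ug} D. Uglov, \emph{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials}, in Physical Combinatorics, Progr. Math. 191 (2000), 249--299; arXiv:math/9905196.

\bibitem[Yv]{Yv} X. Yvonne, \emph{Canonical bases of higher-level $q$-deformed Fock spaces}, J. Algebraic Combin. 26 (2007), 383--414.

\end{thebibliography}

\end{document}
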